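\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lt}{L^2(\RR)}
\newcommand{\Ga}{\mathcal G(\Lambda,M)}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Gabor frames of Cauchy kernels by the triangle inequality]
{Irregular Gabor frames of Cauchy kernels\\ by the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of the theorem of Belov, Kulikov and Lyubarskii
\cite{BKL} on the Gabor systems
\[
\Ga=\{\phi_{\lambda,\mu}\}_{\lambda\in\Lambda,\,\mu\in M},\qquad
\phi_{\lambda,\mu}(t)=\frac{e^{-2\pi i\mu t}}{t-\lambda-iw},
\]
where $w\in\CC$ is fixed and $\Re w\ne0$. The theorem describes all pairs of
sets $\Lambda,M\subset\RR$ for which $\Ga$ is a frame, that is, for which
\[
c\|f\|^2\le\sum_{\lambda\in\Lambda,\,\mu\in M}
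|\langle f,\phi_{\lambda,\mu}\rangle|^2\le C\|f\|^2,\qquad f\in\Lt,
\]
with some $0<c,C<\infty$.

The case of lattices goes back to Janssen \cite{J}. The only earlier proof of
the general case known to us is the original one. It expresses the frame
coefficients through samples on $\Lambda+iw$ by means of an infinite triangular
matrix, and shows by a Neumann series that this matrix is bounded and
invertible. Both implications rest on that step. The necessity part, given
there in outline, also uses two time-frequency localization arguments. Among
later papers, \cite{BKL2} obtains frame bounds for lattices, where the matrix
is Toeplitz. In \cite{BK} sufficiency is proved for a large class of windows
when $\Lambda$ is a lattice, by a Ron--Shen criterion and a diagonal dominance
theorem. Gagnaire \cite{Ga} treats general windows and two irregular sets, with
a condition that is only sufficient.

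In the proof below there is no matrix to compute or invert, and no localization
estimate. We use Plancherel's theorem, the triangle inequality, and the fact
that two shifts of a one-sided exponential are proportional wherever both are
non-zero. By this fact, a combination of two neighbouring shifts lives on a
single gap of $M$, which gives the lower frame bound at once. By the same fact,
the frame sum of a function living on a gap is an exact multiple of a sampling
sum, which gives the converse.

Cutting the line at the points of $M$ and testing on a single gap are ideas of
\cite{BKL}. The two-term cancellation is implicit there in the bidiagonal form
of the inverse matrix, and a similar one is used in \cite{BK}; it is also the
classical formula for an exponential B-spline of order one, cf.\ \cite{KS}. Our
upper estimate is the usual one for windows in the Wiener amalgam space, cf.\
\cite[Chapter~6]{Gr}. No result from these sources is used in the proof.

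\medskip

The terminology follows \cite{BKL}. The norm of $\Lt$ is $\|\cdot\|$, and
$\hat h(t)=\int h(\xi)e^{-2\pi it\xi}\,d\xi$.

\medskip

{\bf Definition 1.} For $\beta>0$, the \emph{Paley--Wiener space}
$PW_{[0,\beta]}$ is formed by the functions
\[
f(z)=\int_0^\beta h(\xi)e^{2\pi iz\xi}\,d\xi,\qquad h\in L^2(0,\beta).
\]

\medskip

{\bf Definition 2.} A set $\Lambda\subset\RR$ is \emph{sampling} for
$PW_{[0,\beta]}$, with constants $0<A,B<\infty$, if every $f$ in this space
satisfies
\[
A\|f\|^2\le\sum_{\lambda\in\Lambda}|f(\lambda)|^2\le B\|f\|^2 .
\]

\medskip

{\bf Definition 3.} Let $\beta(M)$ be the supremum of the lengths of the open
intervals disjoint from $M$. We call $M$ \emph{locally finite} if
\[
\beta(M)<\infty\qquad\text{and}\qquad
\sup_{x\in\RR}\#\bigl(M\cap[x,x+1]\bigr)<\infty .
\]
Such a set is an increasing sequence $\{\mu_n\}_{n\in\ZZ}$. Its \emph{gaps}
$I_n=[\mu_n,\mu_{n+1})$ partition $\RR$, and $\beta(M)=\sup_n|I_n|$.

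\medskip

{\bf Theorem} (Belov, Kulikov, Lyubarskii). {\em For arbitrary sets
$\Lambda,M\subset\RR$, each of the two conditions below implies the other:

1) $M$ is locally finite and $\Lambda$ is sampling for $PW_{[0,\beta(M)]}$;

2) $\Ga$ is a frame in $\Lt$.}

\medskip

{\em Proof.} We first write both conditions on the Fourier side. Complex
conjugation replaces $(w,M)$ by $(-\bar w,-M)$, and a translation in $t$
removes $\Im w$ up to unimodular factors. So we may assume $w>0$. Put
\[
a=2\pi w,\qquad \beta=\beta(M),\qquad
g_x(\xi)=e^{-a(\xi-x)}\one_{[x,\infty)}(\xi),
\]
and, for $h\in L^1(\RR)$,
\[
[h]=\Bigl(\sum_{\lambda\in\Lambda}
\Bigl|\int h(\xi)e^{2\pi i\lambda\xi}\,d\xi\Bigr|^2\Bigr)^{1/2}\in[0,\infty].
\]
This quantity is unchanged when $h$ is translated. It obeys the triangle
inequality, also for series converging in $L^1$. The sampling property says that
\begin{equation}\label{S}
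A\|h\|^2\le[h]^2\le B\|h\|^2
\end{equation}
for all $h\in\Lt$ vanishing outside an interval of length $\beta$. Next,
$\phi_{\lambda,\mu}$ is the Fourier transform of
$2\pi i\,e^{2\pi i\lambda(\xi-\mu)}g_\mu(\xi)$. Writing $f$ as the Fourier
transform of $\overline F$, we see from Plancherel's theorem that 2) means
\begin{equation}\label{F}
A'\|F\|^2\le Q(F):=\sum_{\mu\in M}[Fg_\mu]^2\le B'\|F\|^2,\qquad F\in\Lt,
\end{equation}
where $c=4\pi^2A'$ and $C=4\pi^2B'$.

\medskip

{\em 1) $\Rightarrow$ 2).} The function $e^{a|I_n|}g_{\mu_n}-g_{\mu_{n+1}}$
vanishes outside $I_n$ and equals $e^{a(\mu_{n+1}-\xi)}\ge1$ on $I_n$. Hence,
by \eqref{S},
\[
\sqrt A\,\|F\|_{L^2(I_n)}
\le\bigl[F\cdot(e^{a|I_n|}g_{\mu_n}-g_{\mu_{n+1}})\bigr]
\le e^{a\beta}[Fg_{\mu_n}]+[Fg_{\mu_{n+1}}].
\]
Taking $\ell^2$ norms in $n$ gives the lower bound
\begin{equation}\label{low}
\sqrt A\,\|F\|\le(e^{a\beta}+1)\,Q(F)^{1/2}.
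\end{equation}

For the upper bound, cut $[\mu,\infty)$ into intervals of length $\beta$ and
apply \eqref{S} on each:
\[
[Fg_\mu]\le\sqrt B\,\sum_{j\ge0}e^{-aj\beta}\,
\|F\|_{L^2(\mu+j\beta,\;\mu+(j+1)\beta)} .
\]
Let $N$ be the largest number of points of $M$ in a half-open interval of
length $\beta$. For fixed $j$, as $\mu$ runs over $M$, the intervals on the
right cover no point more than $N$ times. Taking $\ell^2$ norms in $\mu$ gives
\begin{equation}\label{up}
Q(F)^{1/2}\le\frac{\sqrt{NB}}{1-e^{-a\beta}}\,\|F\|.
\end{equation}

\medskip

{\em 2) $\Rightarrow$ 1).} Let $J$ be an open interval disjoint from $M$, and
let $0<s<|J|$. Choose $F$ of norm one such that $F$ and $F(\cdot-s)$ both
vanish outside $J$. On $J$ every $g_\mu$, $\mu\in M$, is a constant multiple of
$e^{-a\xi}$, so $F(\cdot-s)g_\mu$ is a translate of $e^{-as}Fg_\mu$. Thus
\[
A'\le Q\bigl(F(\cdot-s)\bigr)=e^{-2as}Q(F)\le e^{-2as}B'.
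\]
It follows that $e^{2a\beta}\le B'/A'$; in particular, $\beta<\infty$.

If $F$ vanishes to the left of a point $x$, then $Fg_\mu=e^{-a(x-\mu)}Fg_x$ for
all $\mu\le x$. Therefore
\begin{equation}\label{W}
\sum_{\mu\in M,\ \mu\le x}[Fg_\mu]^2=W(x)\,[Fg_x]^2,\qquad
W(x):=\sum_{\mu\in M,\ \mu\le x}e^{-2a(x-\mu)} .
\end{equation}
Take $F=\one_{[x,x+1]}$ and keep in $[Fg_x]$ only the term of one fixed
$\lambda\in\Lambda$ (a frame is not empty). By \eqref{F} and \eqref{W},
\[
W(x)\le K:=B'\,\Bigl|\int_0^1e^{(2\pi i\lambda-a)\xi}\,d\xi\Bigr|^{-2},
\qquad x\in\RR;
\]
the integral is non-zero because $|e^{2\pi i\lambda-a}|<1$. Each point of
$M\cap[x-1,x]$ contributes at least $e^{-2a}$ to $W(x)$, so $M$ is locally
finite.

Now let $h\in\Lt$ vanish outside a gap $I_n$, and take
$F(\xi)=e^{a(\xi-\mu_n)}h(\xi)$. Then $Fg_{\mu_n}=h$ and $Fg_{\mu_k}=0$ for
$k>n$, so \eqref{W} with $x=\mu_n$ reads
\[
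Q(F)=W(\mu_n)\,[h]^2 .
\]
Since $1\le W(\mu_n)\le K$ and $\|h\|\le\|F\|\le e^{a\beta}\|h\|$, inequality
\eqref{F} yields \eqref{S} with $A=A'/K$ and $B=e^{2a\beta}B'$.

By translation invariance, \eqref{S} holds with these constants on every
interval shorter than $\beta$. Finally, if $h$ vanishes outside $[0,\beta]$ and
$0<b<\beta$, then \eqref{S} applies both to $h_b=h\one_{[0,b]}$ and to $h-h_b$.
Hence
\[
\bigl|[h]-[h_b]\bigr|\le[h-h_b]\le\sqrt B\,\|h-h_b\|\to0
\qquad\text{as } b\to\beta,
\]
and \eqref{S} holds for $h$ as well. \qed

\medskip

{\bf Remark.} {\em With $a=2\pi|\Re w|$, estimates \eqref{low} and \eqref{up}
give the explicit frame bounds
\[
c=\frac{4\pi^2A}{(1+e^{a\beta})^2},\qquad
C=\frac{4\pi^2NB}{(1-e^{-a\beta})^2}.
\]
For $\Lambda=\alpha\ZZ$, $M=\beta\ZZ$ and $\alpha\beta\le1$ we have
$A=B=1/\alpha$ and $N=1$, and these are the bounds of
\cite[Theorem~1.1]{BKL2}. For $\alpha\beta=1$ they equal the optimal bounds,
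computed in that paper by the Zak transform. So neither \eqref{low} nor
\eqref{up} can be improved in general.}

\end{document}
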